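\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\def\g{{\gamma}}
\def\vol{\mathrm{vol}}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Hamiltonization of two nonholonomic systems without reduction by the axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a body of revolution on a plane and for a ball on a surface of revolution, the partially reduced vector field is known to be a linear combination of a Hamiltonian field and the symmetry field. We give a sign condition under which the symmetry term can be removed throughout a potential well. The resulting Poisson bivector has constant rank four, admits global canonical coordinates, and is real analytic for analytic data. In particular, a heavy ball in any convex bowl of revolution with a non-flat vertex is conformally Hamiltonian on its five-dimensional phase space. We also show that the conclusion fails for free motion on non-umbilic surfaces and on an open set of nonconvex surfaces, and that the unreduced system has no such symplectic representation.
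\end{abstract}

\section{Introduction}

Chaplygin's method of the reducing multiplier \cite{ch11} brings certain nonholonomic systems to Hamiltonian form by a reduction followed by a change of time. In modern terms one looks for a Poisson bivector $P$ and a function $g>0$ such that the reduced vector field $X$ and the energy $H$ satisfy
\begin{equation}\label{conf}
X=gP\,dH .
\end{equation}
The best known example is the Chaplygin ball \cite{bm01}, where the reduced space is five-dimensional and $P$ has rank four.

We study (\ref{conf}) for a body of revolution on a plane \cite{ch97} and for a homogeneous ball on a surface of revolution \cite{routh}. Their symmetry groups are $G_1\times SO(2)$, with $G_1=E(2)$ and $G_1=SO(3)$ respectively. After reduction by the whole group both systems are Hamiltonian with respect to brackets of rank two \cite{bm02,bmk02,ram04,fgs05}. These brackets have been explained by gauge transformations of the nonholonomic bracket \cite{bal17,gm18,by21}. They do not describe the azimuthal motion, which is lost in the quotient by $SO(2)$.

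\subsection{The symmetry term}

On the quotient by $G_1$ alone Tsiganov \cite{ts} found rank-four bivectors, linear in momenta, for which
\begin{equation}\label{dec}
X=gP\,dH+\eta X_S ,
\end{equation}
where $X_S$ generates the axial rotations. He reduced them to canonical form away from the poles, and obtained (\ref{conf}) on the zero level of a linear integral.

It remains to decide whether $\eta$ can be removed by another choice of bracket. Borisov and Mamaev \cite{bm05} list a ball on a surface among the measure-preserving systems whose Hamiltonian form is unknown, and note that the answer may depend on the regularity required of $P$. Conformally Hamiltonian representations exist near an invariant torus or a periodic orbit \cite{bbm11}. Monodromy was proposed as a global obstruction in \cite{cd01}, but for the rolling ellipsoid it gives none \cite{bkk15}.

\subsection{Contact levels and rank-four Poisson structures}

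Our main result, Proposition \ref{main}, establishes (\ref{conf}) on a whole potential well under one sign condition, which does not involve the potential. The steady motions may be unstable or degenerate. The bracket is regular at the pole and globally canonical.

For the ball the condition holds on every convex surface with a non-flat vertex (Proposition \ref{ball}). For an unbounded bowl this gives (\ref{conf}) on the entire partially reduced phase space. For the body the condition follows from two explicit inequalities (Proposition \ref{body}). Propositions \ref{free}, \ref{open} and \ref{full} show that for the ball one cannot omit the potential, the convexity or the reduction by $G_1$.

The proof uses a Casimir function $C$ that is nonlinear in momenta. The common levels of $H$ and $C$ are three-spheres, and we change the invariant measure so that they become of contact type. The criterion for contact type by positivity of the action is due to Sullivan and McDuff \cite{sul,mcd}; see \cite{marty} for the role of the choice of measure. The normal forms use Euler-like vector fields, following \cite{blm,mei}. For analyticity we use Whitney's theorem that analytic functions on an open subset of $\mathbb R^k$ are dense in the fine $C^1$ topology \cite{whi}. We also use the following consequence of Cartan's Theorem B \cite{car}: an analytic function that is locally an analytic linear combination of finitely many global analytic functions is globally such a combination.

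We prove existence of $P$ and give no closed formula for it. The sign condition is only claimed to be sufficient, and energies above the rim of the well are not treated.

\section{Rolling motion without sliding}

All data are smooth. The normal $\g$ at the contact point has unit length, so both phase spaces are five-dimensional.

\subsection{Body of revolution on a plane}

Let the body be strictly convex, with mass $m$, central moments of inertia $I_1=I_2$, $I_3$, and axis $e_3$. Choose $e_1$ so that $\g=e_1\sin\theta+e_3\cos\theta$. If $h(\theta)>0$ is the height of the center of mass, the vector from the contact point to that center has components
\[
r_1=h\sin\theta+h'\cos\theta>0,\qquad r_3=h\cos\theta-h'\sin\theta\qquad(0<\theta<\pi).
\]
Write the angular velocity as $\omega=\chi\g-\Omega e_3-\dot\theta e_2$, where $\Omega=\dot\phi$ and $\phi$ is the azimuth of $\g$ in the body. Then $\omega_3=\chi\cos\theta-\Omega$, and the velocity of the center of mass along $e_2$ is $\upsilon=r_1\omega_3-r_3\chi\sin\theta$. Denote the $e_2$-component of the reaction by $\mathcal F\dot\theta$. The balance of momentum and angular momentum gives Chaplygin's equations \cite{ch97}
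\begin{equation}\label{chap}
\mathcal F=m(\upsilon'-h\chi),\quad I_3\omega_3'=-r_1\mathcal F,\quad
I_1(\chi'\sin\theta+2\chi\cos\theta)=I_3\omega_3+r_3\mathcal F,
\end{equation}
where the prime is $d/d\theta$. They hold for any potential $U(\theta)$.

\subsection{Homogeneous ball on a surface of revolution}

Let the ball have mass $m$, radius $R$ and moment of inertia $\mu$. Put $\nu=\sqrt{\mu/(\mu+mR^2)}<1$ and $w=\nu R(\omega,\g)$. The center moves on a surface $S$ with velocity $v=R\,\omega\times\g$. We divide the energy by $m+\mu/R^2$. Elimination of the reaction then gives
\[
\nabla_tv=-\nabla U+\nu w\,\g\times\dot\g,\qquad \dot w=\nu(\g\times v,\dot\g),\qquad H=\tfrac12(|v|^2+w^2)+U .
\]
Parametrize the meridian of $S$ by arc length $s$, with radius $\rho$ and height $z$ satisfying $\rho'=\cos\theta$, $z'=\sin\theta$. Let $U=U(s)$; for gravity $U$ is a positive multiple of $z$. The azimuthal velocity $u=\rho\dot\phi$ and the spin $w$ obey Routh's equations
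\begin{equation}\label{routh}
u'=-\frac{\cos\theta}{\rho}\,u-\nu\theta'w,\qquad
w'=\nu\Bigl(\theta'-\frac{\sin\theta}{\rho}\Bigr)u ,
\end{equation}
where the prime is $d/ds$.

\subsection{A common form of the equations}

In both problems the phase space is $TS\times\mathbb R$, where for the body $S$ is the sphere $|\g|=1$. Completing the square in the spin about $\g$, we write
\[
H=\tfrac12\bigl(p^2+\ell^2/\rho^2+w^2\bigr)+U(s),\qquad p=\dot s,\quad \ell=\rho u=\rho^2\Omega,\quad\Omega=\dot\phi ,
\]
for a smooth metric $ds^2+\rho(s)^2d\phi^2$ on $S$. Let $x\in\mathbb R^2=\mathbb C$ be normal coordinates at the pole $s=0$, and put $q=(x,\dot x)\in\mathbb R^4$.

The functions $\dot\ell$ and $\dot w$ are sums of terms of degrees two and zero in the velocities. By reflection in a meridian plane they are odd in $(\ell,w)$. Hence
\[
\frac d{dt}\binom{\ell}{w}=p\,A(s)\binom{\ell}{w}.
\]
Rotational invariance shows that on the line $x=(s,0)$ the coefficients of $\dot x_1w$ are odd, while those of $\dot x_1\dot x_2$ are even and vanish at $s=0$. So $A$ is smooth and odd. We write $A'(0)=(a_{ij})$.

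Let $\Phi'=A\Phi$, $\Phi(0)=1$. This matrix is even, and
\[
(J,K)^\top=\Phi(s)^{-1}(\ell,w)^\top
\]
are the classical linear integrals. They are smooth at the pole, and $J$ vanishes on the trajectories passing through it. Off the pole we use coordinates $(s,p,\phi,J,K)$, in which
\[
H=\tfrac12p^2+V,\qquad V=\tfrac12Q(s,J,K)+U(s),\qquad Q=u^2+w^2,
\]
\[
X=p\,\partial_s-V_s\,\partial_p+\Omega\,\partial_\phi,\qquad X_S=\partial_\phi .
\]
The invariant form $\vol=ds\wedge dp\wedge d\phi\wedge dJ\wedge dK$ is the product of $\det\Phi^{-1}$, the Liouville volume and $dw$. It is therefore a volume form at the pole too, and
\begin{equation}\label{vol}
\iota_{X_S}\iota_X\vol=-dH\wedge dJ\wedge dK .
\end{equation}

The line $L=\{q=0\}$ consists of equilibria. Outside $L$, the fields $X$ and $X_S$ are dependent exactly on the \emph{steady motions} $s>0$, $p=V_s=0$, where $X=\Omega X_S$. Put $\varkappa=U''(0)+a_{22}w^2$ and $U(0)=0$. From $\Phi=1+\frac12A'(0)s^2+O(s^4)$ we obtain
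\begin{align}
H&=\tfrac12K^2+\tfrac12|\dot x|^2+\tfrac12\varkappa|x|^2+O(|q|^4),\label{Hexp}\\
V_s/s&=\varkappa+a_{12}w\Omega-\Omega^2+O(s^2)\qquad(w,\Omega\text{ bounded}).\label{Vexp}
\end{align}
The linearization transverse to $L$ is
\begin{equation}\label{lin}
\ddot x=-\varkappa x+ia_{12}w\,\dot x .
\end{equation}

\section{Poisson brackets without the symmetry term}

Fix a disc $s<s_*\le\infty$ in $S$ on which $U$ is a potential well:
\begin{equation}\label{well}
U(0)=0,\qquad U''(0)>0,\qquad U'(s)>0\quad(0<s<s_*).
\end{equation}
Put $E_*=\lim_{s\to s_*}U\le\infty$ and $\mathcal W=\{s<s_*,\ H<E_*\}$. The map $H:\mathcal W\to[0,E_*)$ is proper. Our sign condition is
\begin{equation}\label{sign}
\partial_sQ<0\quad\Longrightarrow\quad J\Omega>0\qquad(0<s<s_*).
\end{equation}
On a steady motion $\partial_sQ=-2U'<0$. So (\ref{sign}) says that the sign of $J$ determines the direction of every steady motion.

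\begin{prop}\label{main}
Assume (\ref{well}) and (\ref{sign}). Then on $\mathcal W$ there are an $SO(2)$-invariant Poisson bivector $P$ of constant rank four and a function $g>0$ such that
\[
X=gP\,dH .
\]
The integrals $H,J,K$ are in involution, and $P$ has a Casimir function
\begin{equation}\label{cas}
C=\frac{K}{\sqrt{1+n(H)J^2}},\qquad n>0.
\end{equation}
There is a diffeomorphism
\[
(y_1,y_2,\pi_1,\pi_2,C):\ \mathcal W\to\mathbb R^4\times\bigl(-\sqrt{2E_*},\sqrt{2E_*}\bigr)
\]
which takes $P$ to $\partial_{y_1}\wedge\partial_{\pi_1}+\partial_{y_2}\wedge\partial_{\pi_2}$. If the system is real analytic, so are $P$, $g$ and these coordinates.
\end{prop}

The proof occupies the rest of this section. The word ``regular'', applied to a function or a form, means smooth for smooth data and analytic for analytic data.

\subsection{The Casimir function}

For $\ell=0$ we have $\partial_sQ=2A_{22}w^2$. So (\ref{sign}) gives $A_{22}\ge0$, and therefore $\varkappa>0$.

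Consider the steady motions with $H\le E<E_*$. By (\ref{Vexp}), $|\Omega|$ is bounded away from zero on those with small $s$. On them $V_J=\Omega\Phi_{11}+w\Phi_{21}$ has the sign of $\Omega$, which is the sign of $J$. The remaining ones form a compact set on which $J^2Q>0$. Hence there is a positive analytic function $n$ on $(-\infty,E_*)$ such that
\begin{equation}\label{nH}
J\bigl(V_J+n(H)JQ\bigr)>0\qquad\text{on all steady motions in }\mathcal W .
\end{equation}
Define $C$ by (\ref{cas}). Since $JV_J+KV_K=Q$, on a steady motion
\[
dH\wedge dC=(1+nJ^2)^{-3/2}(V_J+nJQ)\,dJ\wedge dK\ne0 .
\]
Together with (\ref{vol}) this gives $dH\wedge dC\neq0$ everywhere outside $L$. On $L$ we have $C=w$ and $dC=dw$, so $C$ is a submersion. We call its levels \emph{leaves}.

By properness $H$ has a minimum on each leaf, and this must be the unique point of $L$ on that leaf. Thus
\[
N=H-\tfrac12C^2
\]
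is positive outside $L$. By (\ref{Hexp}) its minimum on each leaf is nondegenerate.

We shall twice use the following form of the linearization lemma of \cite{blm}. Let $\mathcal E=\sum q_a\partial_{q_a}$. Suppose that a regular field $Y$ is tangent to the leaves, that $Y=\mathcal E+O(|q|^2)$, and that all its backward trajectories converge to $L$. Then there is a regular map $\xi:\mathcal W\to\mathbb R^4$ such that $(\xi,C)$ is an open embedding and $Y\xi=\xi$. Indeed, let $\varphi_t$ be the flow of $Y$ and use coordinates $(q,C)$ near $L$. The function $\xi_t=t^{-1}q\circ\varphi_{\log t}$ solves the equation $\dot\xi_t=t^{-2}(Y-\mathcal E)(t\xi_t)$, which is nonsingular at $t=0$. Then $\xi=\xi_0=q+O(|q|^2)$ works near $L$, and the flow extends it to $\mathcal W$.

\begin{prop}\label{morse}
There are global regular coordinates $(\xi,C)$ which identify $\mathcal W$ with $\{|\xi|^2+C^2/2<E_*\}$ and in which $N=|\xi|^2$.
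\end{prop}

\begin{proof}
Let $Y_1,\dots,Y_5$ be the orthogonal projections on $\ker dC$ of the coordinate fields of $(q,w)$. Put $Y^0=\sum_{a\le4}q_aY_a$. Then $Y^0=\mathcal E+O(|q|^2)$ and $2N-Y^0N=O(|q|^3)$. The functions $Y_aN$ have no common zero outside $L$ and generate the ideal of $L$ near $L$. So locally
\[
2N-Y^0N=\sum f_{abc}\,q_bq_c\,Y_aN .
\]
A partition of unity, or Cartan's theorem, gives global regular $f_{abc}$. The field $Y=Y^0+\sum f_{abc}q_bq_cY_a$ satisfies $YN=2N$, so the linearization lemma applies. In the resulting coordinates $N$ is smooth and homogeneous of degree two. Hence it is a positive quadratic form depending on $C$, and the square root of its matrix reduces it to $|\xi|^2$. By properness, forward trajectories of $Y$ continue as long as $H<E_*$, which determines the image.
\end{proof}

\subsection{One-forms on the common levels}

From now on forms are taken along the leaves, and $\mathcal E=\sum\xi_a\partial_{\xi_a}$. The common levels of $H$ and $C$ outside $L$ are round spheres $\Sigma$. We need a regular two-form $\sigma$ with
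\begin{equation}\label{sigma}
\sigma\wedge dH\wedge dC=-(1+nJ^2)^{-1/2}\,\iota_X\vol .
\end{equation}
Since $\sum\xi_aX_a=0$, we have $X_a=\sum_bS_{ab}\xi_b$ with the skew matrix
\[
S_{ab}=\int_0^1t\,(\partial_bX_a-\partial_aX_b)(t\xi,C)\,dt .
\]
So $X$ is the contraction of a regular bivector with $dN$, and contracting that bivector with the volume form gives $\sigma$. On each sphere, $\sigma$ is the contraction of $X$ with a volume form invariant under $X$ and $X_S$. With (\ref{vol}) this gives
\begin{equation}\label{sprop}
d\sigma=0,\qquad\ker\sigma=\mathbb RX,\qquad \iota_{X_S}\sigma=-dJ\qquad\text{on }\Sigma .
\end{equation}

Call a one-form $\lambda$ \emph{admissible} if $\lambda=\frac12\iota_{\mathcal E}d\lambda+O(|\xi|^2)$ and, for some positive function $\beta(H,C,J)$, one has $d\lambda=\beta\sigma$ on every sphere. Every $\beta$ occurs. Put
\begin{equation}\label{prim}
\lambda_\beta=-\int_{SO(4)}\int_0^1(e^{t\mathsf a})^*\,\iota_{\mathsf a\xi}(\beta\sigma)\,dt\,d\mathsf A,\qquad\mathsf a=\log\mathsf A ,
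\end{equation}
with normalized Haar measure and the principal logarithm, which is bounded and defined almost everywhere. By Cartan's homotopy formula, on a sphere $d\lambda_\beta$ equals $\beta\sigma$ minus its $SO(4)$-average. The average vanishes, because $S^3$ has no nonzero invariant two-form. The form $\lambda_\beta$ vanishes at $\xi=0$, and its linear part depends equivariantly on $(\beta\sigma)(0)$. This linear part is skew, since there is no nonzero equivariant map $\Lambda^2\mathbb R^4\to S^2\mathbb R^4$. So $\lambda_\beta$ is admissible.

The map $\beta\mapsto\lambda_\beta$ preserves regularity and is linear over functions of $(H,C)$. Moreover
\begin{equation}\label{est}
|\lambda_\beta(X)|\le\mathrm{const}\cdot N\max_\Sigma|\beta|
\end{equation}
on each set $\{H\le E\}$.

\begin{prop}\label{Gpos}
If $\lambda$ is admissible, then $\iota_Xd\lambda=-G\,dH$, where $G$ is as regular as $\lambda$. Moreover $G>0$ on $L$, and $\lambda(X)=GN+O(|\xi|^3)$.
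\end{prop}

\begin{proof}
The form $-\iota_Xd\lambda=\sum b_a\,d\xi_a$ vanishes on the spheres, so $b_a\xi_c=b_c\xi_a$. Hence $b_1$ is divisible by $\xi_1$, and $G=b_1/2\xi_1$. The expansion of $\lambda(X)$ follows from $\frac12d\lambda(\mathcal E,X)=GN$.

The linear part (\ref{lin}) of $X$ is invertible. If $G$ vanished at a point of $L$, then $d\lambda$ would vanish there, and $d\lambda\wedge dH\wedge dC$ would have zero linear part on that leaf. This contradicts (\ref{sigma}).

Suppose $G<0$ at a point of $L$. On a small sphere the $SO(2)$-average $\bar\lambda$ then satisfies $\bar\lambda(X)<0$. By (\ref{sprop}), $d(\bar\lambda(X_S))=\beta\,dJ$, so $\bar\lambda(X_S)$ increases with $J$. The maximum and minimum of $J$ on the sphere are attained on steady motions. They are positive and negative respectively, because $J$ vanishes over the pole but not on steady motions. By (\ref{sign}), $\bar\lambda(X_S)=\bar\lambda(X)/\Omega$ is negative at the maximum and positive at the minimum, a contradiction.
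\end{proof}

\subsection{Positivity of the action}

\begin{prop}\label{contact}
On each sphere $\Sigma$ there are a smooth function $\beta(J)>0$ and a smooth one-form $\lambda$ with $d\lambda=\beta\sigma$ and $\lambda(X)>0$.
\end{prop}

\begin{proof}
\emph{The quotient.} The circle acts freely on $\Sigma$. So $\bar\Sigma=\Sigma/SO(2)$ is a two-sphere, and the bundle has Euler number $\pm1$. Let $\bar X$ be the projected field. Its zeros are the critical points of $J$, that is, the steady motions. In particular $0$ is not a critical value. By (\ref{sign}) we have $V_s>0$ for $J=0$, $s>0$, so $\{J=0\}$ is a single closed curve. It divides $\bar\Sigma$ into two discs $\bar\Sigma_\pm=\{\pm J\ge0\}$.

Off the pole, the sphere $H=E$, $C=c$ is given by
\[
\tfrac12p^2+V\bigl(s,J,c\sqrt{1+nJ^2}\bigr)=E .
\]
Near a steady motion we can solve this for $J(s,p)$. At the steady motion $\partial_p^2J=-(1+nJ^2)/(V_J+nJQ)$. By (\ref{nH}), $J$ has no positive local minimum and no negative local maximum.

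Choose fiber angles $\phi_\pm$ over $\bar\Sigma_\pm$ and put $\Omega_\pm=X\phi_\pm$. At critical points $\Omega_\pm=\Omega$. By (\ref{sprop}),
\[
\sigma=dJ\wedge d\phi_\pm+\Omega_\pm\Upsilon ,
\]
where $\Upsilon$ is an area form on $\bar\Sigma$ with $\iota_{\bar X}\Upsilon=dJ$. We orient $\bar\Sigma$ by $\Upsilon$.

A closed orbit $O\subset\bar\Sigma_+$ at level $j$ bounds a closed disc $D\subset\bar\Sigma_+$, and $J>j$ inside $D$. The flow gives $O$ the boundary orientation. For a function $F$ with $F(0)=0$ and $F'=\beta$, put
\begin{equation}\label{action}
\mathcal A(O)=F(j)\oint_O\Omega_+\,dt+\int_D\beta(J)\,\Omega_+\Upsilon .
\end{equation}
For $O\subset\bar\Sigma_-$ use $\Omega_-$ and change the sign of the second term.

\emph{Choice of $\beta$.} The compact set $\mathcal B=\{\Omega_+\le0\}\subset\bar\Sigma_+$ contains no critical point of $J$. This has three consequences.
\begin{enumerate}
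\item There is $\delta>0$, with $2\delta\le\max J$, such that $J$ rises by at least $2\delta$ along the gradient line starting at any point of $\mathcal B$.
\item The time per period that a closed orbit spends in $\mathcal B$ is uniformly bounded. To see this, cover $\mathcal B$ by finitely many flow boxes with coordinates $(t,J)$.
\item There is $c_0>0$ such that every critical point $x_*\in\bar\Sigma_+$ has a connected neighborhood on which $\Omega_+>0$, $J>J(x_*)-\delta$ and $\int\Omega_+\Upsilon\ge c_0$.
\end{enumerate}
Choose $\delta$ so that the corresponding statements also hold in $\bar\Sigma_-$. For a large constant $\tau$, take a smooth function $\psi$ with $0\le\psi(j)\le e^{\tau j}$, equal to $0$ for $j\le0$ and to $e^{\tau j}$ for $j\ge\delta$. Set
\[
\beta(J)=1+a_+\psi(J)+a_-\psi(-J),\qquad a_\pm\ge1 .
\]

If $D$ misses $\mathcal B$, then $\mathcal A(O)>0$. Otherwise let $b=\max_{D\cap\mathcal B}J\ge j$. Ascending gradient lines cannot leave $D$, so $J$ attains its maximum over $D$ at a critical point $x_*$ with $J(x_*)\ge b+2\delta$. On the neighborhood of $x_*$ from item 3 we have $J>b+\delta$, so this neighborhood lies in $D$. It contributes at least $a_+c_0e^{\tau(b+\delta)}$ to (\ref{action}). Negative contributions come only from $D\cap\mathcal B$. There $\beta\le2a_+e^{\tau b}$, and also $F(j)\le2a_+e^{\tau b}\max J$. Using item 2 we get
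\[
\mathcal A(O)\ge a_+e^{\tau b}\bigl(c_0e^{\tau\delta}-c_1\bigr),
\]
with $c_1$ independent of $O$, $\tau$ and $a_+$. The same argument applies to $\bar\Sigma_-$. We fix $\tau$ so large that both lower bounds are positive.

For the orbit $\{J=0\}$ the two discs give two numbers $\mathcal A_+$ and $\mathcal A_-$. Each $\mathcal A_\pm$ is a continuous function of $a_\pm$ alone and tends to infinity with it. We can therefore choose $a_\pm\ge1$ with $\mathcal A_+=\mathcal A_-$.

\emph{The primitive.} Let $\lambda$ be an $SO(2)$-invariant primitive of the closed form $\beta\sigma$ on $\Sigma$. Then $\lambda(X_S)=F(J)+e$ with a constant $e$. The form $\lambda-(F+e)d\phi_\pm$ descends to $\bar\Sigma_\pm$ and has differential $\beta\Omega_\pm\Upsilon$. By Stokes' theorem,
\[
\oint_O\lambda(X)\,dt=\mathcal A(O)+e\oint_O\Omega_\pm\,dt .
\]
On $\{J=0\}$ both versions of this formula hold, and $\oint(\Omega_+-\Omega_-)dt=\pm2\pi$. Hence $e=0$. So $\lambda(X)$ has a positive mean on every closed orbit of $\bar X$. At the zeros of $\bar X$ it equals $\Omega F(J)>0$.

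Every nonconstant orbit of $\bar X$ is a component of the noncritical part of a level of $J$. So every recurrent orbit is closed or constant, and $\lambda(X)$ has a positive integral against every invariant probability measure of $\bar X$. Its time averages over $[0,T]$ are therefore everywhere positive for large $T$. Otherwise a weak limit of orbit segments would be an invariant measure with nonpositive integral. Finally, replace $\lambda$ by its average under the flow of $X$ over $[0,T]$. This does not change $d\lambda$.
\end{proof}

\subsection{Reduction to the canonical Poisson brackets}

We now finish the proof of Proposition \ref{main}. Since $H^1(S^3)=0$, the form of Proposition \ref{contact} is the restriction to $\Sigma$ of $\lambda_\beta+dk$, with a smooth function $k$ vanishing near $L$. It remains positive on $X$ on the neighboring spheres. Near $L$ we use $\beta=1$, $k=0$ and Proposition \ref{Gpos}. Glue the pairs $(\beta,k)$ by a partition of unity in the variables $(H,C)$. As these are integrals, we obtain a smooth admissible form
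\begin{equation}\label{pos}
\lambda=\lambda_\beta+dk,\qquad\lambda(X)\ge\varepsilon(H)N ,
\end{equation}
with a continuous $\varepsilon>0$.

The function $k$ vanishes near $L$, so $k=\sum k_{abc}\xi_a\xi_b\xi_c$ with smooth coefficients. For analytic data we approximate $\beta$ and $k_{abc}$ by analytic functions in the fine $C^1$ topology. The form stays admissible, and by (\ref{est}) the inequality in (\ref{pos}) survives with $\varepsilon/2$. In both cases we then average $\lambda$ over $SO(2)$, which preserves these properties.

For each $E<E_*$ the set $\{G\le0,\ H\le E\}$ is compact and misses $L$. So there is an analytic function $f$ with
\[
f'>0,\qquad\lim_{E\to E_*}f(E)=\infty,\qquad G+\tfrac12f'(H)\lambda(X)>0\quad\text{on }\mathcal W .
\]
Put $\Lambda=e^{f(H)}\lambda$. Then
\begin{equation}\label{ham}
\iota_Xd\Lambda=-g\,dH,\qquad g=e^{f}\bigl(G+f'\lambda(X)\bigr)>0 .
\end{equation}

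The form $d\Lambda$ is nondegenerate on the leaves. On $L$ this follows by linearizing (\ref{ham}). Outside $L$, a nonzero kernel would have dimension at least two and would meet $T\Sigma$. By (\ref{sprop}) it would contain $X$, contrary to (\ref{ham}).

The leafwise inverse of $d\Lambda$ is therefore an invariant Poisson bivector $P$ of rank four with Casimir function $C$, and $X=gP\,dH$. Since $d\Lambda(X,X_S)=0$, the noncritical levels of $(H,J,K)$ are Lagrangian in the leaves. Hence these integrals are in involution.

To obtain canonical coordinates, define $Z$ by $\iota_Zd\Lambda=\Lambda$. Admissibility gives $2Z=\mathcal E+O(|\xi|^2)$. Also $Z(H)=\Lambda(X)/g$, so that
\[
0<Z\bigl(f(H)\bigr)=\frac{f'\lambda(X)}{G+f'\lambda(X)}<2\qquad\text{outside }L .
\]
Thus $Z$ is complete and its backward trajectories converge to $L$. The linearization lemma for $2Z$ identifies every leaf with the whole of $\mathbb R^4$. In these coordinates $\mathcal L_{2Z}d\Lambda=2d\Lambda$, so the matrix $\varpi$ of $d\Lambda$ depends only on $C$. Start from a symplectic basis at $C=0$ and solve the linear equation $\Xi'=-\frac12\varpi^{-1}\varpi'\,\Xi$. This gives a symplectic basis depending regularly on $C$, and Proposition \ref{main} is proved.

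\section{Poisson brackets for the body of revolution on a plane}

\begin{prop}\label{body}
Suppose that for $0<\theta<\theta_*$
\begin{equation}\label{ineq}
(I_3-I_1)\sin\theta\cos\theta+mhh'\ge0,\qquad I_3+m(r_1^2+r_3r_1')\ge0 .
\end{equation}
Then (\ref{sign}) holds on the cap $\theta<\theta_*$, and Proposition \ref{main} applies to every potential well on it.
\end{prop}

\begin{proof}
Here $Q=I_1\chi^2\sin^2\theta+I_3\omega_3^2+m\upsilon^2$. Put
\[
B=I_3\omega_3\sin\theta-I_1\chi\sin\theta\cos\theta+mh\upsilon,\qquad D=I_3\sin\theta+mhr_1>0 .
\]
These definitions and (\ref{chap}) give
\begin{gather*}
Q'=2\chi B,\qquad B'=(I_1+mh^2)\chi+mh'\upsilon,\\
D\Omega=\bigl[(I_3-I_1)\sin\theta\cos\theta+mhh'\bigr]\chi-B .
\end{gather*}
So (\ref{chap}) is a linear system for $(\chi,B)$. We compute its off-diagonal coefficients. At $\chi=0$ we have $B=D\omega_3$ and
\[
I_1\chi'\sin\theta=\frac{I_3+m(r_1^2+r_3r_1')}{1+mr_1^2/I_3+mr_3^2/I_1}\,\frac BD .
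\]
At $B=0$ we have $D\upsilon=\chi\sin\theta\,(I_1r_1\cos\theta-I_3r_3\sin\theta)$ and
\begin{multline*}
DB'/\chi=I_1I_3\sin\theta+m^2h^3r_1+mI_1r_1(h\cos^2\theta+r_1\sin\theta)\\
+mI_3\sin\theta\,(h^2-hh'\sin\theta\cos\theta+h'^2\sin^2\theta)>0 .
\end{multline*}
Both coefficients are nonnegative, so the open positive quadrant is invariant as $\theta$ increases.

Let $(\chi_0,B_0)$ be the solution with $J=0$ and $\omega_3(0)=1$. It is smooth at $\theta=0$, where $B_0=0$ and, by (\ref{chap}),
\[
B_0'=(I_1+mh^2)\chi_0=\tfrac12(I_3+mhr_1')>0 .
\]
Hence $\chi_0,B_0>0$ on $(0,\theta_*)$. We have $J=W(\theta)(\chi B_0-\chi_0B)$ with a continuous nonvanishing $W$.

If $Q'<0$, then $\chi$ and $B$ have opposite signs. Both $\Omega$ and $\chi B_0-\chi_0B$ then have the sign of $\chi$, so $J\Omega$ has the sign of $W$. For $K=0$, $J\neq0$ and $s\to0$ we have $\partial_sQ\sim-2J^2/s^3$ and $\Omega\sim J/s^2$. Therefore $W>0$.
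\end{proof}

\subsection{Example}

For a homogeneous oblate ellipsoid with semi-axes $b_1=b_2>b_3$ one has $h^2=b_1^2\sin^2\theta+b_3^2\cos^2\theta$ and $I_3>I_1$. On $(0,\pi/2)$ the functions $h'$, $r_3$ and $r_1'$ are positive, and $h''(0)>0$. So (\ref{ineq}) holds, and the gravitational potential satisfies (\ref{well}) after subtraction of a constant. The heavy oblate ellipsoid is thus analytically conformally Hamiltonian at all energies below that needed to stand it on its edge, for all values of the linear integrals.

\section{Poisson brackets for the ball on a surface of revolution}

\begin{prop}\label{ball}
Let $S$ be convex with a non-flat vertex, that is, $\theta(0)=0$, $\theta'(0)>0$, and $\theta'\ge0$, $\theta<\pi$ for $s<s_*$. Then (\ref{sign}) holds, and Proposition \ref{main} applies to every potential well. In particular, for a heavy ball in an unbounded convex bowl with a non-flat vertex, the whole partially reduced phase space is $\mathbb R^4\times\mathbb R$ with the canonical bracket, and $X=gP\,dH$ everywhere.
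\end{prop}

\begin{proof}
By (\ref{routh}) we have $\det\Phi=1$ and
\[
\partial_sQ=-2\rho^{-1}u\,(u\cos\theta+\nu w\sin\theta).
\]
Let $(u_0,w_0)$ be the solution with $(J,K)=(0,1)$, so that $J=\rho(uw_0-wu_0)$. Put $a=u_0\cos\theta+\nu w_0\sin\theta$ and $b=-u_0$. Then
\begin{equation}\label{id}
\nu\sin\theta\;J\Omega=a\,u^2-\tfrac12\,b\rho\,\partial_sQ .
\end{equation}
Equations (\ref{routh}) become
\[
a'=\Bigl[(1-\nu^2)\theta'\sin\theta+\frac{\cos^2\theta+\nu^2\sin^2\theta}{\rho}\Bigr]b,\qquad
(\rho b)'=\frac{\rho\theta'}{\sin\theta}\,(a+b\cos\theta).
\]
Near the vertex both $a$ and $b$ equal $\frac12\nu\theta'(0)s+O(s^3)$. The off-diagonal coefficients are nonnegative, so $a$ and $b$ stay positive. Now (\ref{id}) gives (\ref{sign}). For gravity, (\ref{well}) follows from $z'=\sin\theta$, and in an unbounded bowl $E_*=\infty$.
\end{proof}

\subsection{Example}

For the paraboloid of revolution we obtain an analytic bracket and analytic canonical coordinates on all of $\mathbb R^5$. For an ellipsoid of revolution the same holds at all energies below the potential energy of its highest point.

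\subsection{Free motion}

The ball is treated in \cite{ts} with $U=0$. In that case the symmetry term in (\ref{dec}) cannot be removed.

\begin{prop}\label{free}
Let $U=0$, and suppose that (\ref{conf}) holds near a state of rest, with smooth $P$ and $g$. Then $S$ is umbilic near the corresponding point.
\end{prop}

\begin{proof}
On the zero section $dH=0$. Linearizing (\ref{conf}) there in an orthonormal frame $e_1,e_2$ of $S$, we get $gP\,dv_i=e_i$ and $P\,dw=0$. So $P$ has rank four, and it has a local Casimir function
\[
\mathrm{const}+a(x)w+O(|v|^2+w^2),\qquad a\neq0 .
\]
The quadratic part of its time derivative is $w\,da(v)+\nu a\,(\theta'-\rho^{-1}\sin\theta)\,pu$. It must vanish, so the principal curvatures coincide.
\end{proof}

Suppose that $P$ is fiberwise linear, like the bracket of $e^*(3)$, and that $g$ depends only on the position. Then (\ref{conf}) splits into a kinetic and a potential part, and the kinetic part is excluded by Proposition \ref{free}. So on a non-umbilic surface the pair $(P,g)$ of Proposition \ref{ball} cannot be of this type.

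\subsection{Nonconvex surfaces}

We first give an obstruction that is valid for both systems. Let $U$ have nondegenerate local maxima at $0<s_1<s_2$. For $j=(J,K)$ in a small disc $\mathcal D$ about the origin they continue to nondegenerate maxima $s_i(j)$ of $V(\cdot,j)$. Denote the corresponding steady motions by $\Gamma_i(j)$, their energies by $E_i(j)$ and their angular velocities by $\Omega_i(j)$. Since $d\Omega_i(0)\ne0$, we may take $\mathcal D$ so small that the four sets $\{\pm\Omega_i>0\}$ are connected.

\begin{prop}\label{obst}
Suppose that at some $j_*\in\mathcal D$
\begin{equation}\label{cycle}
E_1=E_2,\qquad dE_1\wedge dE_2=0,\qquad\Omega_1\Omega_2<0,
\end{equation}
and that $V(\cdot,j_*)<E_1$ between $s_1(j_*)$ and $s_2(j_*)$. Then (\ref{conf}) does not hold on the phase space for any smooth Poisson bivector of constant rank four.
\end{prop}

Neither invariance of $P$ nor a global Casimir function is assumed here.

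\begin{proof}
Suppose that (\ref{conf}) holds. The one-form $\alpha=\iota_{P\wedge P}\vol$ vanishes nowhere, and its kernel is tangent to the symplectic leaves. Put $\Delta=(\alpha\wedge dH)(\partial_J,\partial_K)$.

\emph{Steady motions.} If $\Omega_i\ne0$, then $\Gamma_i$ is a periodic orbit. Its return map in the energy level has multipliers $\varrho,\varrho^{-1},1$ with $\varrho>1$. The symplectic leaf cuts out an invariant plane on which the determinant is one. This must be the plane belonging to $\varrho^{\pm1}$, on which the invariant covectors $dJ$ and $dK$ vanish. Hence
\begin{equation}\label{onG}
\alpha\wedge dH=\Delta\,dJ\wedge dK,\qquad\Delta\ne0\qquad\text{on }\Gamma_i .
\end{equation}
Moreover $\Gamma_i$ is hyperbolic in the energy level of its leaf. Its two-dimensional stable and unstable manifolds therefore lie in the leaf.

\emph{The sign of $\Delta$.} At the states of rest $s=s_i$ we have $dH=0$. Linearization of (\ref{conf}) gives
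\[
gP\,dp=\partial_s,\quad gP\,ds=-\partial_p,\quad gP\,du=\rho^{-1}\partial_\phi,\quad P\,dw=0 .
\]
These equations determine $P$. They show that $\alpha=a\,dw$ there, with the same sign of $a$ for $i=1,2$. On the steady motions with $w=0$ and small $u$, the function $\Delta$ is a positive multiple of $-\alpha(\partial_w)u$. By (\ref{onG}) and connectedness, $\Delta$ has the sign of $-a\Omega_i$ on every $\Gamma_i$ with $\Omega_i\neq0$. So it has opposite signs on $\Gamma_1(j_*)$ and $\Gamma_2(j_*)$.

\emph{The heteroclinic orbit.} Take a trajectory going from $\Gamma_1(j_*)$ to $\Gamma_2(j_*)$. The unstable manifold containing it lies in a leaf and is tangent to $X$ and $X_S$. So along it $\alpha$ is a combination of $dH$, $dJ$ and $dK$. The flow preserves these covectors and the leaves. Hence
\[
\alpha=b(t)\,(c_0\,dH+c_1\,dJ+c_2\,dK),\qquad\Delta=b(t)\,(c_1V_K-c_2V_J),
\]
with $b>0$ and constants $c_i$, where $(c_1,c_2)\ne0$.

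The covectors $dE_i=V_J\,dJ+V_K\,dK$ at the two ends are proportional. The factor is positive, because $dE_i(j_*)=Q>0$. Since $\Delta$ has opposite signs at the ends, $c_1V_K-c_2V_J$ must vanish at both. Near $\Gamma_1$ it is then $O(|s-s_1(j_*)|)=O(|p|)$.

On the other hand, the values of $\alpha\wedge dH$ on $(\partial_J,\partial_p)$ and $(\partial_K,\partial_p)$ are $bc_1p$ and $bc_2p$. By (\ref{onG}) they tend to zero as the trajectory approaches $\Gamma_1$. So $bp\to0$ and $\Delta\to0$, which contradicts (\ref{onG}).
\end{proof}

\begin{prop}\label{open}
For each $\nu\in(0,1)$ there is a nonempty $C^\infty$-open set of surfaces of revolution $z=z(\rho)$ on which the heavy ball does not satisfy (\ref{conf}) for any smooth Poisson bivector of constant rank four.
\end{prop}

\begin{proof}
Consider a surface with two nondegenerate circular ridges $s_1<s_2$ of equal height, lying lower between them. Let $T$ be the transition matrix of (\ref{routh}) from $s_1$ to $s_2$. Assume that its largest singular value is simple and greater than one. Assume also that, for the corresponding right singular vector $y$, the first components of $y$ and $Ty$ have opposite signs.

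Use the value of $(u,w)$ at $s_1$ as the coordinate $j$. Then
\[
E_1=U(s_1)+\tfrac12|j|^2+O(|j|^4),\qquad E_2=U(s_2)+\tfrac12|Tj|^2+O(|j|^4).
\]
The quadratic part of $dE_1\wedge dE_2$ is nondegenerate and vanishes along $y$. By the Morse lemma with parameters, its zero set contains a short arc that starts at $0$ in the direction $y$ and persists for all nearby surfaces. On this arc $\Omega_1\Omega_2<0$ except at $0$, and $E_1<E_2$ at its far end. For each nearby surface whose inner ridge is strictly the higher one, $E_1-E_2$ changes sign on the arc. This gives (\ref{cycle}). The inequality $V<E_1$ between the two maxima holds because $j_*$ is small. These surfaces form a nonempty open set.

It remains to find such a $T$. Let $(\tilde u,\tilde w)$ be $(u,w)$ rotated through the angle $-\nu\theta$. This substitution removes $\theta'$ from (\ref{routh}). So the transition matrix makes sense for piecewise linear meridians, and it is continuous under uniformly bounded $L^1$-small changes of $\theta$. In the variables $(\rho\tilde u,\tilde w)$ the coefficient matrix vanishes on horizontal pieces. Its entries $12$, $21$ and $22$ are
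\[
(\nu-k)z',\qquad -k\rho^{-2}z',\qquad k\rho^{-1}z'\tan\nu\theta,
\]
where $k=\cos^2\nu\theta\,(\nu-\tan\nu\theta\cot\theta)$. The function $k$ is even, is positive for $0<|\theta|<\pi/2$, and tends to zero with $\theta$.

Take a horizontal plane with a circular groove of small depth $\varepsilon$. Its bottom is flat, and its walls are conical and situated at radii $\rho_a<\rho_b$. Choose the slopes of the walls so that $k_a<k_b$, and then choose $\rho_b$ so that $k_b\rho_b^{-2}<k_a\rho_a^{-2}$. The transition matrix $\Psi$ across the groove satisfies
\[
\Psi_{12}=\varepsilon(k_a-k_b)+O(\varepsilon^2)<0,\qquad
\Psi_{21}=\varepsilon\Bigl(\frac{k_a}{\rho_a^2}-\frac{k_b}{\rho_b^2}\Bigr)+O(\varepsilon^2)>0 .
\]
Also $\Psi_{22}>1$, since $z'\tan\nu\theta>0$ on both walls. Fix $\varepsilon$. Between the radii $t$ and $1/t$, for small $t$,
\[
T=\begin{pmatrix}t^2\Psi_{11}&t\Psi_{12}\\ t\Psi_{21}&\Psi_{22}\end{pmatrix}.
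\]
Its largest singular value is simple and tends to $\Psi_{22}$. The singular vector is $y=(t\Psi_{21}/\Psi_{22}+O(t^2),\,1)$, and $(Ty)_1=t\Psi_{12}+O(t^2)$, as required.

Finally we round the corners and add two low ridges of equal height at these radii. A dilation, which does not change $T$, makes the curvatures smaller than $1/R$.
\end{proof}

\subsection{The unreduced system}

The eight-dimensional system of a ball in a convex bowl is quasi-periodic, and its invariant tori are arranged as in a superintegrable Hamiltonian system \cite{her95,fg07}. Nevertheless Proposition \ref{ball} has no symplectic counterpart on this space.

\begin{prop}\label{full}
Let $\kappa=\theta'(0)\ge0$ and $U''(0)>0$. On the unreduced phase space $TS\times\mathbb R\times SO(3)$ there is no closed two-form $\varpi$ with $\iota_X\varpi=-g\,dH$ and $g>0$.
\end{prop}

\begin{proof}
On the invariant manifold $L\times SO(3)$ the ball spins about the vertical with angular velocity $\omega_0=w/\nu R$. Let $\zeta\in\mathbb C$ be the horizontal part of an infinitesimal spatial rotation of the ball. Since $\omega=\omega_0\g+R^{-1}\g\times v$, the variational equations at fixed $w$ are
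\[
\ddot x=-U''(0)x-i\nu^2R\kappa\omega_0\dot x,\qquad
\dot\zeta=i\omega_0\zeta-\kappa\omega_0x+iR^{-1}\dot x ,
\]
and the vertical part of the rotation is constant. Define $w=\pm w_*$ by $\omega_0^2(1+\nu^2R\kappa)=U''(0)$. At these two values there are solutions
\[
x=x_0e^{i\omega_0t},\qquad\zeta=-(\kappa+R^{-1})\,\omega_0t\,x_0e^{i\omega_0t},\qquad x_0\in\mathbb C .
\]

Consider the linearized flow over the period $2\pi/|\omega_0|$. It fixes every vector $\zeta'$ tangent to $SO(3)$. For every horizontal $\zeta$ it sends some vector $\eta\in\ker dH$ to $\eta+\zeta$. Since $\mathcal L_X\varpi=-dg\wedge dH$, it preserves $\varpi$ on $\ker dH$. Thus $\varpi(\zeta,\zeta')=0$, and $\varpi$ restricts to zero on $\{w=\pm w_*\}\times SO(3)$.

Let $\vartheta$ be the vertical component of the right-invariant Maurer--Cartan form on $SO(3)$. It is a contact form, and its Reeb field $Y$ generates the rotations about the vertical. On $L\times SO(3)$ we have $X=\omega_0Y$ and $H=w^2/2$. So $\iota_Y\varpi=-\nu Rg\,dw$ there, and
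\[
\iota_Y(\varpi\wedge d\vartheta)=-\nu Rg\,dw\wedge d\vartheta\ne0 .
\]
Hence $\varpi\wedge d\vartheta=d(\varpi\wedge\vartheta)$ is a volume form on $[-w_*,w_*]\times SO(3)$. By Stokes' theorem its integral is zero, a contradiction.
\end{proof}

\end{document}
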